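# A short proof of the Hynd–Seuffert theorem on extremals of Morrey's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hynd and Seuffert proved that extremals of Morrey's inequality on $\mathbb R^n$ exist and are unique up to the invariances of the inequality. They also described the symmetry, level sets and regularity of these extremals. We give a short proof of the whole description. Approximation by test functions replaces their finite chain lemma and case analysis. A direct maximum principle argument replaces their use of Lewis's theory of convex rings. The only inputs are Morrey's inequality, elementary functional analysis, and standard local properties of $p$-harmonic functions.

## 1. Statement and previous work

Let $1\le n<p<\infty$ and $\alpha=1-n/p\in(0,1)$. Let $X$ be the space of $u\in L^1_{\rm loc}(\mathbb R^n)$ with $Du\in L^p$, each identified with its continuous representative. Put
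$$
Qu(x,y)=\frac{|u(x)-u(y)|}{|x-y|^\alpha},\qquad [u]=\sup_{x\ne y}Qu(x,y).
$$
Morrey's inequality states that
$$
[u]\le C_*\|Du\|_p\qquad(u\in X),\tag{1}
$$
where $C_*<\infty$ denotes the best constant. An *extremal* is a function for which equality holds. Write
$$
e=(0,\dots,0,1),\qquad H=\{x_n>0\},\qquad \mathcal A=\{v\in X: v(e)=1,\ v(-e)=-1\}.
$$

The main result of Hynd and Seuffert [HS1] is the description of extremals in their introduction. It includes their two numbered theorems, 2.4 and 6.1. We state it in three parts.

**Theorem A (the Hölder ratio is maximized).** For every $u\in X$ there are $a\neq b$ with $Qu(a,b)=[u]$.

**Theorem B (existence, uniqueness and the equation).** There is a unique $U\in\mathcal A$ minimizing $\|Dv\|_p$ over $\mathcal A$, and $C_*=2^{n/p}/\|DU\|_p$.

Let $u\in X$ and $a\ne b$. Let $S$ be any similarity of $\mathbb R^n$ with $S(e)=a$ and $S(-e)=b$. Put $m=\frac12(u(a)+u(b))$ and $d=\frac12(u(a)-u(b))$. The following are equivalent.

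- (i) $u$ is an extremal and $Qu(a,b)=[u]$.
- (ii) $-\Delta_pu=c(\delta_a-\delta_b)$ for some $c\in\mathbb R$, that is,
$$\int|Du|^{p-2}Du\cdot D\varphi\,dx=c\,(\varphi(a)-\varphi(b))\quad\text{for all }\varphi\in X.$$
- (iii) $\|Du\|_p\le\|Dw\|_p$ for every $w\in X$ that agrees with $u$ at $a$ and $b$.
- (iv) $u\circ S=m+dU$.

When they hold,
$$
c=\frac{|u(a)-u(b)|^{p-2}(u(a)-u(b))}{C_*^p\,|a-b|^{p-n}},\tag{2}
$$
read as $0$ if $u(a)=u(b)$.

**Theorem C (shape).** The function $U$ is odd in $x_n$, and $U\circ O=U$ for every orthogonal map $O$ fixing $e$. If $n=1$, then $U(x)=\max\{-1,\min\{x,1\}\}$ and $C_*=1$. If $n\ge2$, the following hold.

- (a) $0<U<1$ in $H\setminus\{e\}$, and $U(x)\to0$ as $|x|\to\infty$.
- (b) For $0<t<1$, the set $\{U\ge t\}$ is compact and convex, with boundary $\{U=t\}$. Hence $U$ is quasiconcave on $H$ and quasiconvex on $-H$.
- (c) On $\mathbb R^n\setminus\{\pm e\}$, $U$ is real analytic and $DU\ne0$. On $\partial H$ we have $\partial_nU>0$.
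- (d) $U$ is not differentiable at $\pm e$.

By Theorems A and B, the extremals are exactly the functions $m+d\,U\circ S^{-1}$ with $m,d\in\mathbb R$ and $S$ a similarity. Exactly one extremal has a prescribed maximizing pair and prescribed values at that pair. Theorem C therefore describes every nonconstant extremal. The two remaining assertions in the introduction of [HS1], on stability and on the local Morrey estimate, are derived in Section 5.

### Previous proofs

In [HS1], Theorem A is proved by excluding each way in which a maximizing sequence of pairs can degenerate. Escape to infinity takes three cases for $n=1$ and two for $n\ge2$. The latter use a local Morrey estimate and a geometric "finite chain lemma", proved in an appendix. Convexity and nonvanishing of the gradient are imported from Lewis [Le1], by exhausting $H$ with balls and passing to the limit in the equation. Nondifferentiability is deduced from the classification of isolated singularities by Kichenassamy and Véron [KV].

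Some steps have since been shortened. In [HS2] the symmetries are deduced from Clarkson's inequality. In [HS3] there is a shorter proof of (iii)⇒(i), and boundedness is proved by truncation. The limit at infinity was established in [HS4].

The later treatments of Theorem A that I know retain the original method. The paper [HS3] quotes the needed limits from [HS1]. Tavakoli [T, Proposition 3.4] and Brasco, Prinari and Sk [BPS, Theorem 5.4] extend the original argument to fractional spaces. I know of no later proof of C(b) and C(c) that avoids [Le1].

### What is new

The contribution is the proof; the statements are due to Hynd and Seuffert.

1. Theorem A follows from the global inequality (1) by a short approximation argument, in all dimensions at once. It needs no local estimate, chain lemma or case analysis.
2. Theorem B follows from one least-norm problem and one scaling identity. No normalized maximizing sequence for (1) is needed.
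3. Convexity is proved directly in the half-space, without first knowing that $DU\neq0$. Hopf's lemma gives a nonzero gradient at the finitely many points where the argument starts. Nonvanishing everywhere is then a corollary. We use neither [Le1] nor [KV], and there are no approximating problems.

Several ideas are borrowed.

- The density statement in Section 2 is classical, though we prove it. The link between approximation and vanishing of the Hölder quotient is familiar from little Hölder spaces; see [MO].
- A reduction to potentials similar to that of Section 3 is used for a related inequality in [HLL].
- The symmetry and truncation arguments follow [HS1–HS3], and the Harnack argument at infinity is classical.
- The convexity argument is a version of the method of Gabriel [G] and Lewis [Le1], including the perturbation by a power. We use convex hulls of superlevel sets, as Colesanti and Salani do [CS].

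## 2. Proof of Theorem A

**Step 1: $Du$ lies in the $L^p$-closure $V$ of $\{D\varphi:\varphi\in C_c^\infty(\mathbb R^n)\}$.**

We may assume $u(0)=0$, so that $|u(x)|\le[u]|x|^\alpha$. Fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, and put $\eta_R(x)=\eta(x/R)$. By mollification,
$$
D(\eta_Ru)=\eta_RDu+uD\eta_R\in V.
$$
As $R\to\infty$, the first term tends to $Du$ in $L^p$. The second vanishes outside $B_{2R}\setminus B_R$ and is bounded by $CR^{\alpha-1}=CR^{-n/p}$. It is therefore bounded in $L^p$, and it tends weakly to zero, because its pairing with $g\in L^{p'}$ is at most $C'\|g\|_{L^{p'}(\mathbb R^n\setminus B_R)}$. The closed subspace $V$ is weakly closed, so $Du\in V$.

**Step 2: attainment.**

We may assume $[u]>0$. Put $\varepsilon=[u]/3$. By Step 1 and (1), there is $\varphi\in C_c^\infty$ with $[u-\varphi]\le\varepsilon$. Thus $Qu\ge2\varepsilon$ implies $Q\varphi\ge\varepsilon$.

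Since $\varphi$ is Lipschitz and bounded,
$$
Q\varphi(x,y)\le C\min\{|x-y|^{1-\alpha},\,|x-y|^{-\alpha}\}.
$$
Also, $Q\varphi(x,y)=0$ unless $x$ or $y$ lies in $\operatorname{supp}\varphi$. So, for some $\delta>0$, we have $Qu<2\varepsilon$ outside the compact set
$$
\{(x,y):\ \delta\le|x-y|\le1/\delta,\ \ x\in\operatorname{supp}\varphi\text{ or }y\in\operatorname{supp}\varphi\}.
$$
The function $Qu$ is continuous on this set, so it attains its supremum $3\varepsilon$ there. ∎

## 3. Proof of Theorem B

The set $\{Dv:v\in\mathcal A\}$ is nonempty and convex. It is also closed in $L^p$. Indeed, if $v_k\in\mathcal A$ and $Dv_k\to F$, then (1) and $v_k(e)=1$ show that $v_k$ converges locally uniformly. The limit belongs to $\mathcal A$ and has gradient $F$.

Since $L^p(\mathbb R^n;\mathbb R^n)$ is reflexive and strictly convex, this set has a unique element of least norm. An element of $\mathcal A$ is determined by its gradient, so $U$ exists and is unique.

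If $d=0$, each of (i)–(iv) says that $u$ is constant; for (ii), take $\varphi=u$. So assume $d\ne0$, and put $v=(u\circ S-m)/d\in\mathcal A$. Composition with a similarity of ratio $\lambda$ multiplies both the Hölder quotient and the gradient norm by $\lambda^\alpha$. Hence
$$
\frac{Qu(a,b)}{\|Du\|_p}=\frac{Qv(e,-e)}{\|Dv\|_p}=\frac{2^{n/p}}{\|Dv\|_p}\le\frac{2^{n/p}}{\|DU\|_p},\tag{3}
$$
with equality exactly when $v=U$. Taking the supremum over $u,a,b$ gives $C_*=2^{n/p}/\|DU\|_p$.

*(i)⇔(iv).* Condition (i) says that the left side of (3) equals $C_*$. This happens exactly when $v=U$.

*(iii)⇔(iv).* The map $w\mapsto(w\circ S-m)/d$ is a bijection from the competitors in (iii) onto $\mathcal A$. It multiplies all gradient norms by the same factor.

*(iii)⇒(ii).* If $\varphi(a)=\varphi(b)$, then $u+t(\varphi-\varphi(a))$ is a competitor for every real $t$. Differentiating its energy at $t=0$ shows that
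$$\ell(\varphi):=\int|Du|^{p-2}Du\cdot D\varphi\,dx=0.$$
Thus $\ell$ vanishes on the kernel of the linear functional $\varphi\mapsto\varphi(a)-\varphi(b)$, and is therefore a multiple of it.

*(ii)⇒(iii).* By convexity, $\|Dw\|_p^p\ge\|Du\|_p^p+p\,\ell(w-u)=\|Du\|_p^p$.

Finally, taking $\varphi=u$ in (ii) and using (i) gives
$$c\,(u(a)-u(b))=\|Du\|_p^p=C_*^{-p}\,Qu(a,b)^p,$$
which is (2). ∎

## 4. Proof of Theorem C

### 4.1. Symmetry and weak bounds

Any element of $\mathcal A$ whose gradient norm is at most $\|DU\|_p$ equals $U$. Applying this to $U\circ O$ and to $-U(x_1,\dots,x_{n-1},-x_n)$ gives both symmetries.

In particular, $U=0$ on $\partial H$. Therefore $\operatorname{sgn}(x_n)\min\{|U|,1\}$ belongs to $\mathcal A$. Its gradient is bounded in length by $|DU|$ almost everywhere, so it too equals $U$. Thus
$$0\le U\le1\quad\text{in }H.\tag{4}$$

If $n=1$, Jensen's inequality gives $\int_{-1}^1|v'|^p\ge2$ for all $v\in\mathcal A$. The function $\max\{-1,\min\{x,1\}\}$ has energy $2$, so it is $U$, and $C_*=1$.

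From now on $n\ge2$.

### 4.2. Standard local facts

By Theorem B(ii), $U$ is $p$-harmonic in $\mathbb R^n\setminus\{\pm e\}$. Put $\gamma=\frac{p-n}{p-1}\in(0,1)$. A direct computation shows that $|x|^\gamma$ is $p$-harmonic away from $0$. We use the following facts about $p$-harmonic functions.

- **Comparison** [Li, Chapter 2]. If $v,w$ are $p$-harmonic in a bounded domain and continuous on its closure, and $v\le w$ on the boundary, then $v\le w$ inside.
- **Harnack's inequality** [Li, Chapter 2]. Let $K$ be a compact subset of a connected open set $\Omega$. Every nonnegative $p$-harmonic $w$ in $\Omega$ satisfies $\max_Kw\le C\min_Kw$, with $C=C(n,p,K,\Omega)$. In particular, the strong maximum and minimum principles hold.
- **Interior regularity.** A $p$-harmonic function $w$ has a locally Hölder continuous gradient [E, Le2]. Where $Dw\ne0$, it is real analytic by classical elliptic theory [Ho], and satisfies
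$$\Delta w+(p-2)\,|Dw|^{-2}\,D^2w\,Dw\cdot Dw=0.\tag{5}$$
- **Hopf's lemma.** Let $w$ be $p$-harmonic near the closure of an open ball $B$. If $x\in\partial B$ and $w<w(x)$ in $B$, then $Dw(x)$ is a positive multiple of the outer normal to $B$ at $x$.

The last fact follows from the others. If $B=B_\rho(0)$, comparison on the annulus $\rho/2<|y|<\rho$ gives $w(x)-w(y)\ge\varepsilon(\rho^\gamma-|y|^\gamma)$ for small $\varepsilon>0$. So the normal derivative at $x$ is positive. The tangential derivatives vanish because $x$ maximizes $w$ on $\partial B$.

### 4.3. Proof of (a) and (d)

The function $U$ is nonconstant on the connected set $H\setminus\{e\}$. By (4) and the strong maximum and minimum principles, $0<U<1$ there.

Let $M=\limsup_{|x|\to\infty}U(x)\in[0,1]$ and $\varepsilon>0$. The function $w=M+\varepsilon-U$ is positive and $p$-harmonic outside some ball. There are arbitrarily large spheres $\partial B_R$ containing a point where $w<2\varepsilon$. Each also meets $\partial H$, where $w=M+\varepsilon$. Apply Harnack's inequality to $w(R\,\cdot)$, with $K=\partial B_1$ and $\Omega=\{1/2<|x|<2\}$. This gives $M+\varepsilon\le2C\varepsilon$ with $C=C(n,p)$. Hence $M=0$, and oddness gives $U\to0$ at infinity. This proves (a).

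Let $c_0=\min_{|x-e|=1}(1-U)>0$. Comparison on $B_1(e)\setminus\{e\}$ gives
$$U(e)-U(x)\ge c_0|x-e|^\gamma\qquad(|x-e|<1).$$
Since $\gamma<1$, $U$ is not differentiable at $e$. By oddness, it is not differentiable at $-e$ either. This proves (d).

### 4.4. Proof of (b) and (c)

For $0<t\le1$, let $E_t=\{U\ge t\}$ and let $K_t$ be its convex hull. By (a), both are compact subsets of $H$, and $K_1=\{e\}$. For $0<t<1$, the point $e$ is interior to $K_t$, and we make two observations.

**(I)** *The minimum of $U$ over $K_t$ is attained only on $\partial K_t$.*

The point $e$ is not a minimum point. An interior minimum would therefore make $U$ constant on the connected set $(\operatorname{int}K_t)\setminus\{e\}$. By continuity the constant would be $1$, contradicting (a).

**(II)** *Suppose $x\in E_t$ lies on a supporting hyperplane of $K_t$ with inner unit normal $\nu$. Then $U(x)=t$, and $DU(x)$ is a positive multiple of $\nu$.*

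Indeed, $U<t$ in the half-space $\{y:(y-x)\cdot\nu<0\}$. So $U(x)=t$ by continuity, and in particular $x\ne\pm e$. Now apply Hopf's lemma to a small ball in that half-space, tangent to the hyperplane at $x$.

**Claim.** *If $q>1$, $0<t\le1$ and $z\in K_t$, then $U(z)\ge t^q$.*

*Proof.* Fix $q>1$, and suppose that $t^q-U(z)$ is positive somewhere on
$$G=\{(t,z):0<t\le1,\ z\in K_t\}.$$

*Step 1: choose a maximum point.* Since $U>0$ in $H$, the values of $t$ along a maximizing sequence eventually exceed some $\tau>0$. By Carathéodory's theorem, $G\cap\{t\ge\tau\}$ is a continuous image of the compact set
$$
\Big\{(t,(\lambda_i)_{i=0}^n,(y_i)_{i=0}^n):\ \tau\le t\le1,\ \lambda_i\ge0,\ \sum\lambda_i=1,\ U(y_i)\ge t\Big\}.
$$
So $t^q-U(z)$ attains a positive maximum at some $(t,z)\in G$. Here $t<1$, because $K_1=\{e\}$.

The point $z$ minimizes $U$ over $K_t$. By (I), $z\in\partial K_t$, and in particular $z\neq\pm e$. Write $z=\sum\lambda_iy_i$ as a finite convex combination with $\lambda_i>0$ and $y_i\in E_t$. Take a supporting hyperplane of $K_t$ at $z$, with inner unit normal $\nu$. It contains every $y_i$, so (II) gives
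$$
U(y_i)=t,\qquad DU(y_i)=\nu/r_i\quad\text{for some }r_i>0.
$$
In particular, $U$ is smooth near each $y_i$.

*Step 2: move the points $y_i$, keeping them on a common level.* For small $h\in\mathbb R^n$, the implicit function theorem gives smooth real functions $s_i(h)$ with $s_i(0)=0$ and
$$
U\big(y_i+r_ih+s_i(h)\nu\big)=t+\nu\cdot h.\tag{6}
$$
Differentiating at $h=0$ gives $Ds_i(0)=0$.

Put $r=\sum\lambda_ir_i$ and $s=\sum\lambda_is_i$. Averaging the points in (6) shows that $z+rh+s(h)\nu\in K_{t+\nu\cdot h}$. By the choice of $(t,z)$, the function
$$
g(h)=U\big(z+rh+s(h)\nu\big)-(t+\nu\cdot h)^q
$$
has a local minimum at $0$. Since $U$ is $C^1$ near $z$, we obtain $rDU(z)=qt^{q-1}\nu$. Thus $DU(z)$ is also a positive multiple of $\nu$, and $U$ is smooth near $z$.

*Step 3: use the equation.* Consider the constant coefficient elliptic operator
$$L=\Delta+(p-2)\,\partial_\nu^2.$$
Let $y$ be $z$ or one of the $y_i$. Then $DU(y)=|DU(y)|\nu\neq0$, so $LU(y)=0$ by (5). For $\rho>0$ and a smooth $\sigma$ with $\sigma(0)=0$ and $D\sigma(0)=0$, the chain rule gives
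$$
L_h\Big[U\big(y+\rho h+\sigma(h)\nu\big)\Big]_{h=0}
=\rho^2LU(y)+|DU(y)|\,L\sigma(0)=|DU(y)|\,L\sigma(0).\tag{7}
$$
The right side of (6) is affine in $h$. So (7) at $y_i$ gives $Ls_i(0)=0$, and hence $Ls(0)=0$. Now (7) at $z$ gives
$$
Lg(0)=-(p-1)\,q(q-1)\,t^{q-2}<0.
$$
This is impossible at a local minimum, and the claim follows. ∎

Letting $q\downarrow1$ in the claim gives $K_t\subset E_t$, so $E_t=K_t$ is convex. For $0<t<1$, we have $U=t$ on $\partial E_t$ by continuity, and $U>t$ in the interior by (I). This proves (b).

Every $x\in H\setminus\{e\}$ therefore lies on $\partial K_t$ for $t=U(x)$, and (II) gives $DU(x)\ne0$. Oddness covers the lower half-space. At $x\in\partial H$, Hopf's lemma on a small tangent ball in $-H$ gives $\partial_nU(x)>0$. Analyticity follows from interior regularity. This proves (c) and completes the proof of Theorem C. ∎

## 5. The two corollaries

**Stability** ([HS1, Corollary 6.3]). *Let $\kappa=\max\{p,\,p/(p-1)\}$. For every $v\in X$ there is an extremal $u$ with*
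$$
(C_*/2)^\kappa\,\|Du-Dv\|_p^\kappa+[v]^\kappa\le C_*^\kappa\,\|Dv\|_p^\kappa.
$$

*Proof* (as in [HS1]). By Theorem A, choose $a\ne b$ with $Qv(a,b)=[v]$. Let $u$ be the extremal from Theorem B that agrees with $v$ at $a$ and $b$. Then $\|Du\|_p\le\|Dv\|_p$. The function $(u+v)/2$ also agrees with $v$ at these points, so $[v]\le C_*\|(Du+Dv)/2\|_p$.

Clarkson's inequality states that
$$
\Big\|\frac{Du-Dv}2\Big\|_p^\kappa+\Big\|\frac{Du+Dv}2\Big\|_p^\kappa
\le\Big(\frac{\|Du\|_p^p+\|Dv\|_p^p}{2}\Big)^{\kappa/p}.
$$
The right side is at most $\|Dv\|_p^\kappa$. Multiplying by $C_*^\kappa$ gives the result. ∎

**The local estimate does not give the sharp constant** ([HS1, Proposition 5.1]). *Let $n\ge2$. Suppose that*
$$|u(x)-u(y)|\le C\rho^\alpha\|Du\|_{L^p(B)}$$
*for all $u\in X$, all balls $B$ of any radius $\rho$, and all $x,y\in B$. Then $C>2^\alpha C_*>C_*$.*

*Proof.* Take $u=U$ and $B=B_1(0)$, and let $x\to e$, $y\to-e$. By Theorems C(c) and B,
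$$2\le C\|DU\|_{L^p(B)}<C\|DU\|_p=2^{n/p}\,C/C_*.\qquad∎$$
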